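\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\can}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\rest}{{\restriction}}
\newcommand{\vare}{\varepsilon}
\newcommand{\cl}{{\rm cl}}
\newcommand{\stnd}{{\rm stnd}}
\newcommand{\std}{{\rm std}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\WO}{{\rm WO}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\cX}{{\mathcal X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Assumption}

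\begin{document}

\title[Overlapping and disjoint translations]{Borel sets without perfectly
  many overlapping or disjoint translations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the results of Ros{\l}anowski and Shelah \cite{RoSh:1187} from
Abelian to all perfect Polish groups, from $\Sigma^0_2$ sets to compact
sets, and from overlapping translations to disjoint ones. We prove in ZFC
that in every perfect Polish group the clique problem for any Borel graph
reduces to a problem about overlapping translations, for the optimal range
of sizes of the overlap. The clique problem for any coanalytic graph reduces
to a problem about disjoint translations of a $\Pi^0_2$ set. In particular,
some $\Pi^0_2$ set of reals has $\aleph_1$ pairwise disjoint translations,
but neither $\aleph_2$ nor perfectly many. This answers questions of
Ros{\l}anowski and Shelah, of Elekes and Keleti, and of Banakh, Lyaskovska
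and Repov\v{s}.
\end{abstract}

\maketitle

\section{Introduction}
A Borel subset of the plane may include a square $X\times X$ with $X$
uncountable and yet include no square with a perfect side. Shelah
\cite{Sh:522} found a cardinal $\lambda_{\omega_1}\geq\aleph_{\omega_1}$
which governs this phenomenon. The size of such an $X$ is always below
$\lambda_{\omega_1}$, and every smaller uncountable size occurs in some ccc
extension.

The same question can be asked about relations coming from a group. Let
$\bbG$ be a perfect Polish group, $B\subseteq\bbG$, and let $\kappa$ be a
cardinal. Following \cite{RoSh:1187}, consider the {\em spectra of
translation non-disjointness and disjointness\/}
\[\stnd_\kappa(B)=\{(x,y):|xB\cap yB|\geq\kappa\},\qquad
\std_\kappa(B)=\{(x,y):|xB\cap yB|\leq\kappa\}.\]
We view them as graphs on $\bbG$. Their cliques are the families of pairwise
$\kappa$--overlapping translations of $B$ and, for $\std_0(B)$, the families
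of pairwise disjoint translations.

Overlapping translations in the Cantor group were studied by Ros{\l}anowski
and Rykov \cite{RoRy18} and by Ros{\l}anowski and Shelah \cite{RoSh:1138,
RoSh:1170}; the last paper gives ZFC examples in that group. The main result
of \cite{RoSh:1187} concerns a perfect Abelian Polish group and a finite
$k\geq 2$, where $k$ is even and at least $4$ if the elements of order $\leq
2$ form an open set. It says that for $\lambda<\lambda_{\omega_1}$ a ccc
forcing adds a $\Sigma^0_2$ set with $\lambda$ many, but not perfectly many,
pairwise $k$--overlapping translations. Later, infinite and uncountable
overlaps were obtained by forcing in the Cantor group \cite{RoSh:1240}.
Non-Abelian groups were left open.

Less has been known about disjoint translations, a topic going back to
Balcerzak, Ros{\l}anowski and Shelah \cite{BRSh:512}. Banakh, Lyaskovska and
Repov\v{s} \cite{BLR} showed that a $\sigma$--compact set with uncountably
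many pairwise disjoint translations has continuum many of them. Whether a
Borel set can behave differently was asked, in various forms, in
\cite[Question 2]{BLR}, \cite[Question 4.5]{ElKe15}, \cite[Problem
5.3]{RoSh:1138} and \cite[Problem 7.7]{RoSh:1187}.

We show that all these problems are equivalent, in ZFC, to problems about
squares in which no group appears. Call two graphs {\em equivalent\/} if they
have cliques of the same uncountable cardinalities, and either both or
neither has a perfect clique. Put
\[(\iota,\iota^*)=\left\{\begin{array}{ll}
(2,4)&\mbox{if $\bbG$ has an open subgroup of exponent $2$,}\\
(1,1)&\mbox{if $\bbG$ has no open Abelian subgroup,}\\
(1,2)&\mbox{otherwise.}
\end{array}\right.\]
Our main results (Theorems \ref{mainA} and \ref{mainB}) hold for {\em
every\/} perfect Polish group $\bbG$.
\begin{enumerate}
\item[$(\spadesuit)_1$] For each Borel graph $\Gamma$ on $\can$ there are
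  Borel sets $B_0,B_1\subseteq\bbG$ such that the graphs
\[\stnd_\kappa(B_0)\ \mbox{ for }\iota<\kappa\leq\aleph_0,\qquad
\stnd_\kappa(B_1)\ \mbox{ for }\iota^*<\kappa\leq\con\]
  are all equivalent to $\Gamma$. If $\Gamma$ is $\sigma$--compact, then
  $B_0$ and $B_1$ are compact.
\item[$(\spadesuit)_2$] For each coanalytic graph $\Gamma$ on $\can$ there is
  a $\Pi^0_2$ set $A\subseteq\bbG$ such that the graphs $\std_\kappa(A)$ for
  $0\leq\kappa\leq\aleph_0$ are all equivalent to $\Gamma$. If $\bbG$ is not
  locally compact, then $A$ is closed.
\end{enumerate}
In no group can the bounds $\iota,\iota^*$ be lowered (Proposition
\ref{sharp}), and in no locally compact group can $\Pi^0_2$ be replaced by
$\Sigma^0_2$. Applied to the known examples of graphs, $(\spadesuit)_1$ gives
the existence results quoted above in all perfect Polish groups and with
compact sets, while $(\spadesuit)_2$ settles the questions on disjoint
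translations. We also answer \cite[Problems 7.4 and 7.5]{RoSh:1187}, and we
show that $\lambda_{\omega_1}$ is not a bound for disjoint translations. We
do not determine the value of $\lambda_{\omega_1}$ \cite[Problem
7.8]{RoSh:1187}.

Some ingredients come from earlier work. The sets $B_0,B_1$ are patterned on
the sums $\eta_\alpha+\nu_{i,\alpha,\beta}$ of \cite{RoRy18,RoSh:1187}, but
here the independent elements are supplied in advance by Mycielski's theorem
\cite{My64} instead of being forced. The set $A$ is a union of pairs
$\{a,ga\}$; such unions were built by transfinite induction in \cite{BLR}. A
realization theorem of a similar kind, for non-convexity of subsets of
Euclidean spaces, is due to Kubi\'s and Shelah \cite{KbSh:802}.

The second section collects what we need about cliques. In the third section
we copy a graph into the group without creating new large cliques. The fourth
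section proves $(\spadesuit)_1$. For $(\spadesuit)_2$ we construct sets with
a prescribed difference set $AA^{-1}$, in Section 5 for locally compact
groups and in Section 6 for the others. The last section contains the
consequences and some problems.
\bigskip

\noindent{\bf Notation}:\qquad For descriptive set theory we follow Kechris
\cite{Ke95}.
\begin{enumerate}
\item $u^{\langle 2\rangle}$ is the set of ordered pairs of distinct elements
  of $u$, and $\con=2^{\aleph_0}$.
\item Perfect sets are non-empty. A Cantor set is a homeomorphic copy of
  $\can$.
\item $\bbG$ is always a perfect (that is, non-discrete) Polish group,
  written multiplicatively, and $\iota,\iota^*$ are the numbers defined
  above. Translations are left translations. Note that $|xB\cap yB|=|B\cap
  x^{-1}yB|$.
\item $d$ is a compatible left invariant metric on $\bbG$, and
  $N_r=\{x:d(x,1)<r\}$. Thus $N_r^{-1}=N_r$, $N_rN_s\subseteq N_{r+s}$, and
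  $xN_r$ is the ball of radius $r$ about $x$.
\end{enumerate}

\section{Squares and cliques}

\begin{definition}
A {\em graph\/} on a Polish space $Z$ is a symmetric set $\Gamma\subseteq
Z^{\langle 2\rangle}$. A {\em clique\/} of a relation $R\subseteq Z\times Z$
is a set $X\subseteq Z$ with $X^{\langle 2\rangle}\subseteq R$. For an
uncountable cardinal $\lambda$, we call $R$ a {\em $\lambda$--example\/} if
it has a clique of size $\lambda$ but no perfect clique.
\end{definition}

The diagonal plays no role in this definition, and we ignore it when treating
spectra as graphs.

\begin{observation}
\label{complexity}
\begin{enumerate}
\item Borel isomorphic graphs are equivalent, since every uncountable Borel
  set has a perfect subset.
\item If $B\subseteq\bbG$ is Borel, then every $\stnd_\kappa(B)$ is analytic
  and every $\std_\kappa(B)$ is coanalytic. (For uncountable intersections
  use the Mazurkiewicz--Sierpi\'nski theorem, see \cite[Section 29]{Ke95}.)
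\end{enumerate}
\end{observation}

The cardinal $\lambda_{\omega_1}$ is defined from the splitting rank. In the
notation of \cite{RoSh:1187}, $\lambda<\lambda_{\omega_1}$ means that ${\rm
NPr}^\vare(\lambda)$ holds for some $\vare<\omega_1$. We use only the
following facts, and only in Section 7.

\begin{theorem}[Shelah \cite{Sh:522}, Kubi\'s and Shelah \cite{KbSh:802}]
\label{known}
\ 
\begin{enumerate}
\item $\lambda_{\omega_1}\geq\aleph_{\omega_1}$ has cofinality $\omega_1$,
  and $\MA+\lambda_{\omega_1}<\con$ is consistent.
\item No analytic graph is a $\lambda_{\omega_1}$--example.
\item For each uncountable $\lambda<\lambda_{\omega_1}$ there is a
  $\sigma$--compact graph on $\can$ which is a $\lambda$--example in an
  extension by a ccc forcing of size $\lambda$. If $\MA_\lambda$ holds, then
  this graph is already a $\lambda$--example.
\item If $\aleph_0<\lambda=\lambda^{\aleph_0}<\lambda_{\omega_1}$ and
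  $\lambda\leq\mu=\mu^{\aleph_0}$, then in some ccc extension $\con=\mu$ and
  there is a $\sigma$--compact $\lambda$--example on $\can$ with no clique of
  size $\lambda^+$.
\end{enumerate}
\end{theorem}

Clause (3) is from \cite{KbSh:802}. Clause (4) is from \cite[Section
1]{Sh:522}; it is also \cite[Conclusion 7.1]{RoSh:1187} for the Cantor group.

\begin{example}
\label{sierp}
Identify $x\in\can$ with a sequence $\langle (x)_n:n<\omega\rangle$ of
elements of $\can$. Join distinct $x,y$ if $x=(y)_n$ or $y=(x)_n$ for some
$n$. This $\sigma$--compact graph is an $\aleph_1$--example, see
\cite[Proposition 1.1]{RoSh:1170}. It has no clique $X$ of size $\aleph_2$.
Otherwise take $X_0\subseteq X$ of size $\aleph_1$ and $y\in X\setminus X_0$
different from all $(x)_n$ with $x\in X_0$. Then
$X_0\subseteq\{(y)_n:n<\omega\}$, which is impossible.
\end{example}

\begin{lemma}
\label{pionsigma}
If $Y,Z$ are Polish spaces and $R\subseteq Y\times Z\times Z$ is analytic,
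then the set $\{y\in Y: R_y\mbox{ has a perfect clique}\}$ is analytic.
\end{lemma}

\begin{proof}
Let $R$ be the projection of a closed set $F\subseteq Y\times Z\times
Z\times\baire$ and let $\Delta=(\can)^{\langle 2\rangle}$. We claim that
$R_y$ has a perfect clique if and only if there are a continuous injection
$f:\can\longrightarrow Z$ and a continuous $w:\Delta\longrightarrow\baire$
such that
\[(y,f(s),f(t),w(s,t))\in F\quad\mbox{ for all }(s,t)\in\Delta.\]
One implication is clear. For the other, let $Q$ be a perfect clique. By the
Jankov--von Neumann theorem \cite[18.1]{Ke95}, witnesses in $\baire$ can be
chosen by a Baire measurable function on $Q^{\langle 2\rangle}$. This
function is continuous on a comeager set, and by Mycielski's theorem
\cite[19.1]{Ke95} that set includes $Q_0^{\langle 2\rangle}$ for a Cantor set
$Q_0\subseteq Q$. This proves the claim.

Since $\Delta$ is locally compact, the pairs $(f,w)$ form a Polish space in
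the compact-open topology. The displayed condition on $(y,f,w)$ is closed,
and the lemma follows.
\end{proof}

\begin{proposition}
\label{reflect}
Every analytic graph without perfect cliques is included in a Borel graph
without perfect cliques.
\end{proposition}

\begin{proof}
By Lemma \ref{pionsigma}, having no perfect clique is a $\Pi^1_1$ on
$\Sigma^1_1$ property of relations. By the First Reflection Theorem
\cite[35.10]{Ke95}, in its dual form, the graph is included in a Borel
relation $R$ with this property. Take $R\cap R^{-1}$ without the diagonal.
\end{proof}

For coanalytic graphs we can combine $\aleph_1$ examples into one.

\begin{proposition}
\label{glue}
There is a coanalytic graph $\Gamma^*$ on a Cantor set which has no perfect
clique and has the following property. If for each $\xi<\omega_1$ there is a
$\sigma$--compact $\mu_\xi$--example on $\can$, then $\Gamma^*$ has a clique
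of size $\sup_{\xi<\omega_1}\mu_\xi$.
\end{proposition}

\begin{proof}
Let $U\subseteq(\can)^3$ be a $\Sigma^0_2$ set universal for $\Sigma^0_2$
subsets of $(\can)^2$. By Lemma \ref{pionsigma}, the set $S$ of all $c$ such
that $U_c$ has no perfect clique is coanalytic. Let $\WO\subseteq\can$ be the
set of codes of well orderings, and let $|w|$ be the ordinal coded by $w$.
Join distinct triples $(w,c,x)$ and $(w',c',x')$ if $w,w'\in\WO$, $c,c'\in S$
and
\begin{itemize}
\item either $|w|\neq|w'|$,
\item or $(w,c)=(w',c')$ and $(x,x'),(x',x)\in U_c$.
\end{itemize}
This is a coanalytic graph on $(\can)^3$.

Suppose $Q$ is a perfect clique. By the boundedness theorem, the ordinals
$|w|$ for $(w,c,x)\in Q$ form a countable set. Members of $Q$ with the same
$|w|$ have the same $(w,c)$. So for some $(w,c)$ the closed set
$\{x:(w,c,x)\in Q\}$ is an uncountable clique of $U_c$, contradicting $c\in
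S$.

Finally, let $c_\xi\in S$ and let $X_\xi$ be a clique of $U_{c_\xi}$ of size
$\mu_\xi$. If $|w_\xi|=\omega+\xi$, then $\{(w_\xi,c_\xi,x):\xi<\omega_1,\
x\in X_\xi\}$ is the required clique.
\end{proof}

\section{Independent Cantor sets and differences}
The group may satisfy laws, so we cannot expect to find a Cantor set of free
generators. A much weaker kind of independence will suffice.

\begin{lemma}
\label{squares}
\begin{enumerate}
\item If $\iota=1$, then there is an open subgroup $H$ of $\bbG$ such that
  $\{u\in H:u^2=c\}$ is nowhere dense for each $c\in H$.
\item If $\iota^*=1$, then the set of commuting pairs is nowhere dense in
  $\bbG\times\bbG$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the sets in question are closed.

(1)\quad If $\bbG$ has an open Abelian subgroup, let $H$ be one. Each of our
sets is then empty or a coset of $\{u\in H:u^2=1\}$. This subgroup is not
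open, so it has empty interior.

Otherwise let $H=\bbG$, and suppose that squaring is constant on some
$uN_{2r}$. From $(uw)^2=u^2$ we get $u^{-1}wu=w^{-1}$ for $w\in N_{2r}$.
Hence $(ww')^{-1}=w^{-1}w'^{-1}$ for $w,w'\in N_r$. Thus $N_r$ generates an
open Abelian subgroup, a contradiction.

(2)\quad Suppose $O,O'$ are non-empty open sets and $O\times O'$ consists of
commuting pairs. Then $OO^{-1}\cap O'O'^{-1}$ is a neighborhood of $1$ whose
elements commute, again a contradiction.
\end{proof}

By a {\em relation in\/} $C\subseteq\bbG$ we mean a true equality
$c_1^{\vare_1}\cdots c_n^{\vare_n}=1$ with $c_i\in C$ and $\vare_i=\pm 1$.
The $c_i$ are its {\em letters}. They may repeat, and the word need not be
reduced.

\begin{proposition}
\label{cantor}
There is a Cantor set $C\subseteq\bbG$ with the following properties.
\begin{enumerate}
\item[$(\circledast)_0$] $C^{-1}C$ is nowhere dense.
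\item[$(\circledast)_1$] No letter occurs exactly once in a relation in $C$.
\item[$(\circledast)_2$] If $\iota=1$, then no letter of a relation in $C$
  occurs exactly twice, both times with the same exponent. If $\iota=2$, then
  $C$ lies in a subgroup of exponent $2$.
\item[$(\circledast)_3$] If $\iota^*=1$ and $p,r,\nu,\nu'\in C$ are pairwise
  distinct, then $rp^{-1}$ does not commute with $\nu\nu'^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be as in Lemma \ref{squares}(1) if $\iota=1$, and let $H$ be an open
subgroup of exponent $2$ otherwise. It is a perfect Polish space. Fix a
countable dense set $\Delta\subseteq\bbG\setminus\{1\}$. Each of the
following countably many closed subsets of finite powers of $H$ is nowhere
dense.
\begin{itemize}
\item The set $\{(x,y):x^{-1}y=g\}$, for $g\in\Delta$.
\item The solution set of $w(x_1,\ldots,x_n)=1$, where $w$ is a word in which
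  $x_1$ occurs exactly once. Indeed, the other variables determine $x_1$.
\item If $\iota=1$, the solution set of $w(x_1,\ldots,x_n)=1$, where $x_1$
  occurs in $w$ exactly twice, with equal exponents. When the other variables
  are fixed, the equation takes the form $(x_1\alpha)^2=\beta$ with
  $\alpha,\beta\in H$, so Lemma \ref{squares}(1) applies.
\item If $\iota^*=1$, the set of $(p,r,\nu,\nu')$ such that $rp^{-1}$
  commutes with $\nu\nu'^{-1}$. It is the preimage of a nowhere dense set
  under a continuous open map.
\end{itemize}
By Mycielski's theorem \cite[19.1]{Ke95} there is a Cantor set $C\subseteq H$
such that no tuple of pairwise distinct elements of $C$ belongs to any of
these sets. This gives $(\circledast)_1$--$(\circledast)_3$. The compact set
$C^{-1}C$ misses $\Delta$, so $(\circledast)_0$ holds too.
\end{proof}

\begin{hypothesis}
\label{hypC}
For the rest of the paper $C$ is as in Proposition \ref{cantor}, and
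$P,C'\subseteq C$ are disjoint Cantor sets. We identify $P$ with $\can$. For
a graph $\Gamma$ on $P$ we put
\[D_\Gamma=\{p^{-1}q:(p,q)\in\Gamma\},\qquad
\Gamma^\bbG=\{(x,y)\in\bbG\times\bbG:x^{-1}y\in D_\Gamma\}.\]
\end{hypothesis}

\begin{observation}
\label{unique}
If $p,q,r,s\in P$, $p\neq q$ and $p^{-1}q=r^{-1}s$, then $\{p,q\}=\{r,s\}$ by
$(\circledast)_1$. Consequently
\[\bbG\setminus D_\Gamma=(\bbG\setminus P^{-1}P)\cup\{p^{-1}q:(p,q)\in
(P\times P)\setminus\Gamma\}.\]
\end{observation}

The next result plays the role of \cite[Lemma 2.3]{RoRy18} and \cite[Theorem
3.5]{RoSh:1187}.

\begin{theorem}
\label{cliques}
Let $\Gamma$ be a graph on $P$ and let $X$ be an infinite clique of
$\Gamma^\bbG$. Then there are $x_0\in X$, a clique $Q$ of $\Gamma$ and $p\in
Q$ such that
\[X\subseteq x_0\big(p^{-1}Q\cup Q^{-1}p\big),\qquad |Q|=|X|,\]
and $Q$ is closed if $X$ is closed. Hence $\Gamma^\bbG$ is equivalent to
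$\Gamma$.
\end{theorem}

\begin{proof}
Fix $x_0\in X$. For $x\in X\setminus\{x_0\}$ choose $(p_x,q_x)\in\Gamma$ with
$x_0^{-1}x=p_x^{-1}q_x$, and let $e_x=\{p_x,q_x\}$. The map $x\mapsto e_x$ is
at most two-to-one. If $e_x\neq e_y$, then for some $(r,s)\in\Gamma$ we have
\[q_x^{-1}p_xp_y^{-1}q_y=x^{-1}y=r^{-1}s.\]
Each element of the symmetric difference $e_x\triangle e_y$ occurs exactly
once on the left, so by $(\circledast)_1$ it belongs to $\{r,s\}$. As
$e_x\triangle e_y$ has two or four elements, we get
\begin{enumerate}
\item[$(*)$] $e_x\cap e_y\neq\emptyset$, and $e_x\triangle e_y$ is an edge of
  $\Gamma$.
\end{enumerate}
An infinite family of pairwise intersecting two-element sets has a common
point. Let $p$ belong to all $e_x$, and let $Q=\bigcup_x e_x$. Then $|Q|=|X|$,
the required inclusion holds, and $Q$ is a clique by $(*)$. By Observation
\ref{unique},
\[Q=\{q\in P:x_0p^{-1}q\in X\mbox{ or }x_0q^{-1}p\in X\},\]
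so $Q$ is closed if $X$ is. In particular, if $X$ is perfect then $Q$ has a
perfect subset. Conversely, each clique of $\Gamma$ is a clique of
$\Gamma^\bbG$.
\end{proof}

\section{Overlapping translations}
In this section $\Gamma$ is a Borel graph on $P$. To each edge $\{p,q\}$ we
attach infinitely many elements $\nu\in C'$, and we put $p^{-1}\nu$ and
$q^{-1}\nu$ into our set $B$. Then $\nu\in pB\cap qB$. One extra element
$\nu_\infty$, attached to all of $P$, serves to make $B$ closed.

\begin{definition}
\label{defB}
Fix $\nu_\infty\in C'$, pairwise disjoint Cantor sets $C_n\subseteq
C'\setminus\{\nu_\infty\}$ converging to $\nu_\infty$, and homeomorphisms
$\varphi_n:P\times P\times\can\longrightarrow C_n$ (for $n<\omega$). Write
$\Gamma=\bigcup_{n<\omega}\Gamma_n$ so that each member of $\Gamma$ belongs
to infinitely many $\Gamma_n$. We take the sets $\Gamma_n$ Borel, and compact
if $\Gamma$ is $\sigma$--compact. Let $T_0\subseteq\can$ be a singleton and
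let $T_1=\can$. For $j<2$ put
\begin{itemize}
\item $V_j=\{\nu_\infty\}\cup\bigcup_{n<\omega}\varphi_n[\Gamma_n\times
  T_j]$,
\item $e(\nu_\infty)=P$ and $e(\varphi_n(p,q,t))=\{p,q\}$,
\item $W_j=\{(p,\nu):\nu\in V_j,\ p\in e(\nu)\}$ and
  $B_j=\{p^{-1}\nu:(p,\nu)\in W_j\}$.
\end{itemize}
\end{definition}

By $(\circledast)_1$, the continuous map $(p,\nu)\mapsto p^{-1}\nu$ is
one-to-one on $P\times C'$. Since $W_j$ is Borel, so is $B_j$. If all
$\Gamma_n$ are compact, then $W_j$ is the union of $P\times\{\nu_\infty\}$
and of compact subsets of the sets $P\times C_n$. In that case $W_j$ and
$B_j$ are compact.

Fix $j<2$. A {\em representation\/} of $g\in\bbG$ is a quadruple
$(p,\nu,\nu',p')$ such that
\[(p,\nu),(p',\nu')\in W_j\quad\mbox{ and }\quad g=p^{-1}\nu\nu'^{-1}p'.\]
It is {\em short\/} if $\nu=\nu'$ and {\em long\/} otherwise. Representations
correspond to pairs $(b,b')\in B_j\times B_j$ with $b=gb'$. So there are
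exactly $|B_j\cap gB_j|$ of them, and each is determined by $(p,\nu)$ and
also by $(p',\nu')$.

\begin{lemma}
\label{count}
Let $g\neq 1$ have a representation $(p,\nu,\nu',p')$.
\begin{enumerate}
\item If it is short, then $|B_j\cap gB_j|=\iota\cdot|\{\mu\in V_j:p,p'\in
  e(\mu)\}|$.
\item If it is long, then $|B_j\cap gB_j|\leq\iota^*$. If moreover $|B_j\cap
  gB_j|>\iota$, then $e(\nu)\cap e(\nu')$ has exactly two elements and
  contains $p$ and $p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Here $g=p^{-1}p'$ and $p\neq p'$. By $(\circledast)_1$, $g$ has no
long representation. By Observation \ref{unique}, a short one has the form
$(p,\mu,\mu,p')$ or $(p',\mu,\mu,p)$, where $p,p'\in e(\mu)$. The first form
always represents $g$. The second does exactly when $p^{-1}p'p^{-1}p'=1$, and
by $(\circledast)_2$ this means $\iota=2$.
\medskip

(2)\quad Let $(r,\mu,\mu',r')$ be any representation of $g$. Then
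\begin{enumerate}
\item[$(\oplus)$] \qquad $p^{-1}\nu\,\nu'^{-1}p'\,r'^{-1}\mu'\mu^{-1}r=1$,
\end{enumerate}
so $\{\mu,\mu'\}=\{\nu,\nu'\}$ by $(\circledast)_1$. Call the representation
{\em straight\/} if $\mu=\nu$ and {\em reversed\/} if $\mu=\nu'$. For a
reversed one, the letter $\nu$ occurs in $(\oplus)$ exactly twice, with
exponent $1$. So there are none if $\iota=1$. If $\iota=2$, then $g=g^{-1}$,
and reading quadruples backwards matches the reversed representations with
the straight ones. In both cases $|B_j\cap gB_j|$ is $\iota$ times the number
of straight representations.

If the given representation is the only straight one, we are done. Suppose
$(r,\nu,\nu',r')$ is another. Then $r\neq p$ and $r'\neq p'$, so $(\oplus)$
and $(\circledast)_1$ give
\[\{p,r\}=\{p',r'\}\subseteq e(\nu)\cap e(\nu').\]
At least one of $\nu,\nu'$ differs from $\nu_\infty$, so this intersection is
exactly $\{p,r\}$. Therefore there are just two straight representations and
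$|B_j\cap gB_j|=2\iota$.

Now $2\iota=\iota^*$ unless $\iota^*=1$, and it remains to exclude that case.
If $(p',r')=(r,p)$, then $p$ occurs in $(\oplus)$ exactly twice, with
exponent $-1$, contrary to $(\circledast)_2$. If $(p',r')=(p,r)$, then
$rp^{-1}$ commutes with $\nu\nu'^{-1}$, contrary to $(\circledast)_3$.
\end{proof}

\begin{lemma}
\label{noexcept}
If $X\subseteq\bbG$ is uncountable and $|xB_0\cap yB_0|>\iota$ for all
distinct $x,y\in X$, then $X$ is a clique of $\Gamma^\bbG$.
\end{lemma}

\begin{proof}
We work with $j=0$. For $\nu\in V_0\setminus\{\nu_\infty\}$ let $E_\nu$ be
the set of all $g\neq 1$ such that $|B_0\cap gB_0|>\iota$ and $\nu$ occurs in
a long representation of $g$. By Lemma \ref{count}(2), the outer letters of
such a representation lie in $e(\nu)$, and its other middle letter $\mu$
satisfies $e(\nu)\subseteq e(\mu)$. As $T_0$ is a singleton, there are only
countably many such $\mu$. So $E_\nu$ is countable.

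By Lemma \ref{count}(1), for distinct $x,y\in X$ the element $x^{-1}y$ either
belongs to $D_\Gamma$ or has a long representation. Suppose the latter holds
for some $x,y$, and let $\nu\neq\nu_\infty$ be a middle letter of this
representation. For $z\in X\setminus\{x,y\}$ consider the equality
\[(x^{-1}y)(y^{-1}z)(z^{-1}x)=1.\]
Write the first factor using our representation. Write each of the other two
either as $p^{-1}q$ with $p,q\in P$ or using a long representation. We obtain
a relation in $C$, in which $\nu$ must occur a second time. Hence
$y^{-1}z\in E_\nu$ or $z^{-1}x\in E_\nu$. This leaves only countably many
possibilities for $z$, a contradiction.
\end{proof}

\begin{theorem}
\label{mainA}
Let $\Gamma$ be a Borel graph on $P$. The sets $B_0,B_1$ are Borel, they are
compact if $\Gamma$ is $\sigma$--compact, and the following hold.
\begin{enumerate}
\item If $(x,y)\in\Gamma^\bbG$, then $|xB_0\cap yB_0|=\aleph_0$ and
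  $|xB_1\cap yB_1|=\con$.
\item If $x\neq y$ and $(x,y)\notin\Gamma^\bbG$, then $|xB_1\cap
  yB_1|\leq\iota^*$.
\item The graphs $\stnd_\kappa(B_0)$ for $\iota<\kappa\leq\aleph_0$ and
  $\stnd_\kappa(B_1)$ for $\iota^*<\kappa\leq\con$ have the same uncountable
  cliques as $\Gamma^\bbG$. Hence they are equivalent to $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
For distinct $p,p'\in P$, the set $\{\mu\in V_j:p,p'\in e(\mu)\}$ has size
$\aleph_0\cdot|T_j|$ if $(p,p')\in\Gamma$, and equals $\{\nu_\infty\}$
otherwise. So (1) and (2) follow from Lemma \ref{count}. Clause (3) follows
from (1), (2), Lemma \ref{noexcept} and Theorem \ref{cliques}.
\end{proof}

The numbers $\iota$ and $\iota^*$ are optimal in every group. Clause (1)
below adapts a remark made in \cite{RoRy18,RoSh:1187}.

\begin{proposition}
\label{sharp}
Let $B\subseteq\bbG$ be Borel.
\begin{enumerate}
\item If $\stnd_1(B)$ has an uncountable clique, then $\stnd_\iota(B)$ has a
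  perfect clique.
\item If $\stnd_\con(B)$ has an uncountable clique, then $\stnd_{\iota^*}(B)$
  has a perfect clique.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be an open subgroup, of exponent $2$ if $\iota=2$ and Abelian if
$\iota^*=2$. It has countable index.

(1)\quad The clique lies in a translation of $BB^{-1}$, so $B$ is
uncountable. Choose a Cantor set $Q\subseteq B$ within one left coset of $H$.
For distinct $q,r\in Q$ the set $q^{-1}B\cap r^{-1}B$ contains $1$, and if
$\iota=2$ it also contains $q^{-1}r=r^{-1}q$. So $Q^{-1}$ is as required.

(2)\quad By (1) we may assume $\iota^*>1$, so $H$ is Abelian. Two members of
the clique lie in the same left coset of $H$. Hence $B\cap gB$ is uncountable
for some $g\in H\setminus\{1\}$. Choose a Cantor set $Q\subseteq B\cap gB$
within one right coset $Hc$, so small that $g\notin QQ^{-1}$. Then $Q\cup
g^{-1}Q\subseteq B$. Let $q=hc$ and $r=h'c$ be distinct members of $Q$. The
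set $q^{-1}B\cap r^{-1}B$ contains $1$ and
\[q^{-1}g^{-1}q=c^{-1}g^{-1}c=r^{-1}g^{-1}r.\]
If $\iota=2$, it also contains $q^{-1}r=c^{-1}hh'c$ and
$q^{-1}g^{-1}r=c^{-1}ghh'c$, because these elements do not change when $q$
and $r$ are interchanged. The four elements are distinct since
$hh'=qr^{-1}\notin\{1,g\}$. Again $Q^{-1}$ is as required.
\end{proof}

\section{Disjoint translations in locally compact groups}
The sets $xA$ and $yA$ are disjoint exactly when $x^{-1}y\notin AA^{-1}$. To
prove $(\spadesuit)_2$ we therefore need a set $A$ with
$AA^{-1}=\bbG\setminus D_\Gamma$. We will realize each permitted quotient by
pairs of points, and make sure that quotients of points from different pairs
avoid a small set containing all the forbidden ones.

\begin{definition}
\label{system}
Let $K,E\subseteq\bbG$ be symmetric sets (so $K=K^{-1}$ and $E=E^{-1}$), both
containing $1$.
\begin{enumerate}
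\item We write $X\perp X'$ if $X\cap KX'=\emptyset$, that is, if
  $XX'^{-1}\cap K=\emptyset$. This relation is symmetric and implies
  disjointness. We omit braces around singletons.
\item A {\em $K$--separated system for $E$\/} is a pair of functions
  $\ba,\bb:Y\longrightarrow\bbG$ such that
  \begin{enumerate}
  \item[(a)] the map $y\mapsto\bb(y)\ba(y)^{-1}$ has range $E$ and takes each
    value $\con$ times,
  \item[(b)] $\{\ba(y),\bb(y)\}\perp\{\ba(y'),\bb(y')\}$ whenever $y\neq y'$.
  \end{enumerate}
\end{enumerate}
\end{definition}

\begin{lemma}
\label{fromsystem}
Suppose $E\cup K=\bbG$, $(\ba,\bb)$ is a $K$--separated system for $E$, and
$A=\ba[Y]\cup\bb[Y]$. Then $AA^{-1}=E$, and $|A\cap gA|=\con$ for all $g\in
E$.
\end{lemma}

\begin{proof}
A quotient of two points from the same pair $\{\ba(y),\bb(y)\}$ lies in $E$.
A quotient of points from different pairs lies in $\bbG\setminus K\subseteq
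E$. For $g\in E$, the points $\bb(y)$ with $\bb(y)=g\ba(y)$ are $\con$
distinct members of $A\cap gA$.
\end{proof}

\begin{theorem}
\label{lc}
Assume that $\bbG$ is locally compact and $E\subseteq\bbG$ is a comeager
symmetric analytic set containing $1$. Then there is a $\Pi^0_2$ set $A$ such
that $AA^{-1}=E$ and $|A\cap gA|=\con$ for all $g\in E$.
\end{theorem}

\begin{proof}
Choose compact nowhere dense sets $K_\ell$ (for $\ell<\omega$) whose union
$K$ is symmetric and includes $(\bbG\setminus E)\cup\{1\}$. Let $\{L_n:n\in
I\}$ be a countable locally finite cover of $\bbG$ by non-empty compact sets.
Let $U_n$ (for $n\in I$) be pairwise disjoint non-empty open subsets of one
compact set $L$.

For $n\in I$ choose a Cantor set $Z_n$, a continuous
$\gamma_n:Z_n\longrightarrow L_n$ and a $\Pi^0_2$ set $Y_n\subseteq Z_n$ such
that $\gamma_n$ maps $Y_n$ onto $E\cap L_n$, taking each value $\con$ times.
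To do so, take a continuous surjection $f:\can\longrightarrow L_n$ and write
$f^{-1}[E]$ as the projection of a $\Pi^0_2$ set $Y'\subseteq(\can)^2$. Then
let $Z_n=(\can)^3$, $Y_n=Y'\times\can$ and $\gamma_n(s,t,u)=f(s)$. Let $Z$ be
the disjoint sum of the spaces $Z_n$, and let $\gamma=\bigcup_n\gamma_n$ and
$Y=\bigcup_n Y_n$.

Let $\cX$ be the space of continuous maps $\ba:Z\longrightarrow\bbG$ such
that $\ba[Z_n]\subseteq U_n$ for all $n$, with the topology of uniform
convergence on each $Z_n$. It is a non-empty Polish space. For $\ba\in\cX$
put $\ba^0=\ba$ and $\ba^1(z)=\gamma(z)\ba(z)$. For disjoint compact open
sets $S,S'\subseteq Z$, and for $i,j<2$ and $\ell<\omega$, consider the set
\[\big\{\ba\in\cX:\ba^i[S]\cap K_\ell\,\ba^j[S']=\emptyset\big\}.\]
By compactness it is open. We show that it is dense. Given $\ba\in\cX$,
approximate $\ba^i\rest S$ and $\ba^j\rest S'$ uniformly in the metric $d$ by
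locally constant functions $v$ and $v'$. The set $K_\ell\,v'[S']$ is a finite
union of right translations of $K_\ell$, so it is nowhere dense. After a
small change of the finitely many values of $v$, the set $v[S]$ misses it.
Define $\tilde\ba$ by
\[\tilde\ba^i=v\mbox{ on }S,\qquad \tilde\ba^j=v'\mbox{ on }S',\qquad
\tilde\ba=\ba\mbox{ elsewhere.}\]
Since $d$ is left invariant, $\tilde\ba$ is uniformly as close to $\ba$ as we
wish. In particular, it belongs to $\cX$ when the approximations are good
enough. This proves density.

There are countably many such open dense sets. Let $\ba$ belong to all of
them and let $\bb=\ba^1$. Then \ref{system}(2)(b) holds for all distinct
points of $Z$, so $(\ba\rest Y,\bb\rest Y)$ is a $K$--separated system for
$E$. By Lemma \ref{fromsystem} it remains to check that $\ba[Y]$ and $\bb[Y]$
are $\Pi^0_2$.

Both $\ba$ and $\bb$ are one-to-one on $Z$. Hence each $\ba[Y_n]$ is
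$\Pi^0_2$, and these sets lie in the pairwise disjoint open sets $U_n$. So
their union is $\Pi^0_2$. The compact sets $\bb[Z_n]\subseteq L_nL$ form a
locally finite family, so $\bb[Z]$ is closed. Finally,
$\bb[Y]=\bb[Z]\setminus\bb[Z\setminus Y]$ and $\bb[Z\setminus Y]$ is
$\sigma$--compact.
\end{proof}

\section{Disjoint translations in the remaining groups}
Without local compactness the pairs cannot be indexed by a $\sigma$--compact
space, and we replace the category argument by a tree construction with
infinite branching. Some care is needed because the left and right
uniformities of $\bbG$ may differ, and $d$ need not be complete.

\begin{hypothesis}
\label{hypnlc}
Up to Theorem \ref{nlc}, the group $\bbG$ is not locally compact. In Lemmas
\ref{basic}--\ref{tree}, $K$ is an arbitrary compact symmetric set containing
$1$, and $\perp$ refers to this set. The letters $F,F',F_0,T$ denote finite
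subsets of $\bbG$.
\end{hypothesis}

Recall that $d^*(x,y)=d(x,y)+d(x^{-1},y^{-1})$ is a compatible complete
metric on $\bbG$, see \cite[Section 1.2]{BeKe96}.

\begin{lemma}
\label{basic}
\begin{enumerate}
\item For each non-empty open $O\subseteq\bbG$ there is $r>0$ such that
  $O\not\subseteq FN_r$ and $O\not\subseteq N_rF$ for all $F$.
\item For each $\rho>0$ there are $r>0$ and $F_0$ with $N_rKN_r\subseteq
  N_\rho F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad If a ball $N_t$ were totally bounded for $d$, then, being symmetric,
it would be totally bounded for $d^*$. Its closure would then be compact. So
for some $r$ no set $FN_r$ includes $N_t$. Taking inverses, no set $N_rF$
includes $N_t$. Now $O$ includes a left and a right translation of some
$N_t$.

(2)\quad By compactness, choose $F_0$ with $K\subseteq N_{\rho/3}F_0$ and
$r\leq\rho/3$ with $kN_rk^{-1}\subseteq N_{\rho/3}$ for all $k\in K$. Then
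$N_rkN_r=N_r(kN_rk^{-1})k\subseteq N_\rho F_0$.
\end{proof}

The following lemma is a metric variant of B.~H.~Neumann's argument on
coverings of a group by finitely many cosets \cite{Ne54}.

\begin{lemma}
\label{escape}
\begin{enumerate}
\item There is $\eta>0$ such that for all $x\in\bbG$ and all $T$ some
  $a\in\bbG$ satisfies $N_\eta\{a,xa\}\perp N_\eta T$.
\item For each $t>0$ there is $s\in(0,t)$ with the following property. For
  each $z\in\bbG$ there is $r>0$ such that, for all compact $L$ and all $T$,
  some $b\in zN_t$ satisfies
  \[bN_s\cap LN_s=\emptyset\quad\mbox{ and }\quad N_rb\perp N_rT.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $N_rb\perp N_rT$ means $b\notin N_rKN_rT$.

(1)\quad Choose $\rho$ such that $\bbG\neq N_{2\rho}F$ for all $F$. Then
choose $\eta$ and $F_0$ with $N_\eta KN_\eta\subseteq N_\rho F_0$. Let
$F=F_0T$. It suffices to show that $\bbG\neq N_\rho F\cup x^{-1}N_\rho F$.
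Suppose equality holds, and pick $v\notin N_{2\rho}F$. Then $N_\rho v$ misses
$N_\rho F$, so $N_\rho\subseteq x^{-1}N_\rho Fv^{-1}$. Therefore
\[\bbG=x\bbG=N_\rho\big(Fv^{-1}F\cup F\big),\]
contrary to the choice of $\rho$.

(2)\quad By Lemma \ref{basic}(1) there are $\theta>0$ and an infinite set
$\Psi\subseteq N_{t/2}$ whose points are at distance $\geq\theta$ from each
other. Let $s=\min(\theta/6,t/2)$. Given $z$, choose $\rho$ such that
$zN_{t/2}\not\subseteq N_\rho F$ for all $F$. Then choose $r$ and $F_0$ with
$N_rKN_r\subseteq N_\rho F_0$.

Let $L$ and $T$ be given. There is $F'$ with $L\subseteq F'N_s$, so
$LN_{2s}\subseteq F'N_{\theta/2}$. Take $\Phi\subseteq\Psi$ of size $|F'|+1$
and pick
\[v\in zN_{t/2}\setminus N_\rho F_0T\Phi^{-1}.\]
Then $v\Phi\subseteq zN_t$ and $v\Phi$ misses $N_\rho F_0T$. Each ball of
radius $\theta/2$ contains at most one point of $v\Phi$. Hence some $b\in
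v\Phi$ lies outside $LN_{2s}$, and this $b$ is as required.
\end{proof}

\begin{definition}
An indexed family of sets $X_i\subseteq\bbG$ is {\em $K$--discrete\/} if
$X_i\perp X_j$ for $i\neq j$, and every point of $\bbG$ has a neighborhood
meeting $X_i$ for at most one $i$.
\end{definition}

For a fixed $r>0$, each of the conditions ``$X_iN_r\perp X_jN_r$ for all
$i\neq j$'' and ``$N_rX_i\perp N_rX_j$ for all $i\neq j$'' implies that the
family is $K$--discrete. This is witnessed by the neighborhoods $xN_r$ and
$N_rx$, respectively.

\begin{lemma}
\label{step}
Let $Y$ be a non-empty zero-dimensional Polish space with a fixed compatible
metric, and let $\gamma:Y\longrightarrow\bbG$ be continuous. Let
$U\subseteq\bbG$ be non-empty and open, and let $\vare>0$. Then there are a
countable partition of $Y$ into non-empty clopen sets $Y_i$, and non-empty
open sets $U_i$ with $\cl(U_i)\subseteq U$, such that
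\begin{enumerate}
\item[(a)] $Y_i$ has diameter $<\vare$ and $U_i$ has $d^*$--diameter
  $<\vare$,
\item[(b)] both families $\langle U_i\rangle_i$ and
  $\langle\gamma[Y_i]U_i\rangle_i$ are $K$--discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u$ and $t$ with $uN_{2t}\subseteq U$. We first choose a $K$--discrete
family of balls. Each set $\gamma[Y_i]U_i$ will be placed in one of them, and
the sets placed in the same ball will be separated in the right uniformity.

Let $s<t/2$ be given by Lemma \ref{escape}(2) for $t/2$, and let
$\{g_n:n<\omega\}$ be dense in $\bbG$. Using that lemma with
$L=K\{z_m:m<n\}$ and $T=\emptyset$, choose inductively $z_n\in g_nN_{t/2}$
such that $z_nN_s\perp z_mN_s$ for $m<n$. Then
\begin{enumerate}
\item[$(\boxdot)_1$] every ball $xN_t$ contains some $z_n$, and the family
  $\langle z_nN_{s/2}:n<\omega\rangle$ is $K$--discrete.
\end{enumerate}
Next, let $s'$ be given by Lemma \ref{escape}(2) for $s/4$, and let $r_n$ be
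the number it then provides for $z=z_n$. Decreasing $r_n$, we may assume
\begin{enumerate}
\item[$(\boxdot)_2$] $N_{r_n}z_n\subseteq z_nN_{s/4}$.
\end{enumerate}
For each $y\in Y$ there is $n$ with $z_n\in\gamma(y)uN_t$, and $\gamma$ maps
a small clopen neighborhood of $y$ into $N_{r_n/3}\gamma(y)$. Take a
countable cover by such neighborhoods and make it disjoint. We get a
partition of $Y$ into non-empty clopen sets $Y_i$ of diameter $<\vare$,
indexed by an initial segment of $\omega$, together with $x_i\in\bbG$ and
$n(i)<\omega$ such that
\begin{enumerate}
\item[$(\boxdot)_3$] $z_{n(i)}\in x_iuN_t$ and $\gamma[Y_i]\subseteq
  N_{r_{n(i)}/3}\,x_i$.
\end{enumerate}
Now choose inductively $b_i\in z_{n(i)}N_{s/4}$ so that, with
$a_i=x_i^{-1}b_i$,
\begin{enumerate}
\item[$(\boxdot)_4$] $a_iN_{s'}\perp a_jN_{s'}$ and $N_{r_{n(i)}}b_i\perp
  N_{r_{n(i)}}b_j$ for all $j<i$.
\end{enumerate}
This is possible by Lemma \ref{escape}(2), applied to $L=x_iK\{a_j:j<i\}$ and
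$T=\{b_j:j<i\}$. By $(\boxdot)_3$ we have $a_i\in uN_tN_{s/4}\subseteq U$.
Let $U_i$ be an open neighborhood of $a_i$ of $d^*$--diameter $<\vare$ such
that
\[\cl(U_i)\subseteq U,\qquad U_i\subseteq a_iN_{s'/2},\qquad
x_iU_i\subseteq N_{r_{n(i)}/3}\,b_i.\]
By $(\boxdot)_4$, the family $\langle U_i\rangle_i$ is $K$--discrete. If
$n(i)=n$, then $(\boxdot)_2$ and $(\boxdot)_3$ give
\[\gamma[Y_i]U_i\subseteq N_{2r_n/3}\,b_i\subseteq N_{r_n}z_nN_{s/4}
\subseteq z_nN_{s/2}.\]
By the first inclusion and $(\boxdot)_4$, for each fixed $n$ the sets
$\gamma[Y_i]U_i$ with $n(i)=n$ form a $K$--discrete family. They all lie in
$z_nN_{s/2}$, so by $(\boxdot)_1$ the whole family is $K$--discrete.
\end{proof}

\begin{lemma}
\label{tree}
Let $Y,\gamma,U$ be as in Lemma \ref{step}. There is a continuous
$\ba:Y\longrightarrow U$ such that, with $\bb(y)=\gamma(y)\ba(y)$, the sets
$\ba[Y]$ and $\bb[Y]$ are closed in $\bbG$, and
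\[\ba(y)\perp\ba(y')\quad\mbox{ and }\quad\bb(y)\perp\bb(y')\qquad\mbox{
whenever }y\neq y'.\]
\end{lemma}

\begin{proof}
Fix a complete metric on $Y$. We build a tree of pairs $(Y_\sigma,U_\sigma)$
with root $(Y,U)$. The immediate successors of a pair at level $n$ are
obtained by applying Lemma \ref{step} to $Y_\sigma$, $\gamma\rest Y_\sigma$,
$U_\sigma$ and $\vare=2^{-n}$. Each $y\in Y$ determines a branch. Let
$\ba(y)$ be the unique point common to the sets $U_\sigma$ along this branch.
Then $\ba$ is continuous, and
\[\ba[Y_\sigma]\subseteq U_\sigma,\qquad
\bb[Y_\sigma]\subseteq\gamma[Y_\sigma]U_\sigma.\]
Distinct points of $Y$ lie in distinct immediate successors of some node. So
\ref{step}(b) gives the two relations $\perp$.

Suppose that $\langle\ba(y_m):m<\omega\rangle$ converges. By \ref{step}(b)
and induction on the level, at each level one set $Y_\sigma$ contains $y_m$
for all but finitely many $m$. Thus $\langle y_m\rangle_m$ is a Cauchy
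sequence. If $y$ is its limit, then $\ba(y_m)\to\ba(y)$. Hence $\ba[Y]$ is
closed, and the same argument applies to $\bb$.
\end{proof}

\begin{theorem}
\label{nlc}
Assume that $\bbG$ is not locally compact and $E\subseteq\bbG$ is a symmetric
analytic set containing $1$, such that $\bbG\setminus E$ has compact closure.
Then there is a closed set $A$ such that $AA^{-1}=E$ and $|A\cap gA|=\con$
for all $g\in E$.
\end{theorem}

\begin{proof}
Let $K=\cl(\bbG\setminus E)\cup\{1\}$; the symbol $\perp$ refers to this set.
Let $\eta$ be given by Lemma \ref{escape}(1). Write
$E=\bigcup_{m<\omega}E_m$, where each $E_m$ is non-empty and analytic,
$E_m\subseteq N_{\eta/3}x_m$ for some $x_m$, and
\[\mbox{either }\quad E_m\subseteq K\quad\mbox{ or }\quad\cl(E_m)\cap
K=\emptyset.\]
Choose inductively $a_m\in\bbG$ so that the sets $N_\eta\{a_m,x_ma_m\}$ are
pairwise in the relation $\perp$. Let $U_m$ be an open neighborhood of $a_m$
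such that $U_m\subseteq N_{\eta/3}a_m$ and $x_mU_m\subseteq
N_{\eta/3}x_ma_m$. If $\cl(E_m)\cap K=\emptyset$, then by compactness of $K$
we may also demand $E_m\cap KU_mU_m^{-1}=\emptyset$, that is, $E_mU_m\perp
U_m$. The sets
\[X_m=U_m\cup E_mU_m\subseteq N_{2\eta/3}\{a_m,x_ma_m\}\]
form a $K$--discrete family.

Let $Y_m$ be disjoint copies of $\baire\times\can$, and let $\gamma_m$ be a
continuous map of $Y_m$ onto $E_m$ which depends only on the first
coordinate. Apply Lemma \ref{tree} to $Y_m,\gamma_m,U_m$, with the compact
set $KK\supseteq K$ in place of $K$. Together, the resulting functions define
$\ba$ and $\bb$ on $Y=\bigcup_m Y_m$. Clause \ref{system}(2)(a) is clear.
Since $\ba[Y_m]\cup\bb[Y_m]\subseteq X_m$, the set $A=\ba[Y]\cup\bb[Y]$ is
closed, and clause \ref{system}(2)(b) holds for points from different sets
$Y_m$.

Let $y,y'\in Y_m$ be distinct. We know that $\ba(y)\perp\ba(y')$ and
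$\bb(y)\perp\bb(y')$, so by symmetry only $\bb(y)\perp\ba(y')$ remains to be
shown. If $\cl(E_m)\cap K=\emptyset$, it follows from $E_mU_m\perp U_m$. If
$E_m\subseteq K$, then $\bb(y)\in K\ba(y')$ would give
\[\ba(y)\in\gamma_m(y)^{-1}K\ba(y')\subseteq KK\ba(y'),\]
which we have excluded. Thus $(\ba,\bb)$ is a $K$--separated system for $E$,
and Lemma \ref{fromsystem} applies.
\end{proof}

We now combine the two cases.

\begin{theorem}
\label{mainB}
Let $\bbG$ be any perfect Polish group and let $\Gamma$ be a coanalytic graph
on $P$. There is a $\Pi^0_2$ set $A\subseteq\bbG$, closed if $\bbG$ is not
locally compact, such that
\[|xA\cap yA|=\left\{\begin{array}{ll}
0&\mbox{ if }(x,y)\in\Gamma^\bbG,\\
\con&\mbox{ otherwise.}
\end{array}\right.\]
Hence $\std_\kappa(A)=\Gamma^\bbG$ is equivalent to $\Gamma$ for all
$\kappa\leq\aleph_0$.
\end{theorem}

\begin{proof}
The set $E=\bbG\setminus D_\Gamma$ is symmetric and contains $1$. It is
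analytic by Observation \ref{unique}. Its complement lies in the compact set
$P^{-1}P$, which is nowhere dense by $(\circledast)_0$. Apply Theorem
\ref{lc} or Theorem \ref{nlc}, and then Theorem \ref{cliques}.
\end{proof}

If $\bbG$ is locally compact and $A$ is $\Sigma^0_2$, then $\std_0(A)$ is
$\Pi^0_2$. Such a graph has a perfect clique as soon as it has an uncountable
one \cite[Remark 1.14]{Sh:522}; this is the argument of \cite[Theorem
1]{BLR}. So the complexity of $A$ in Theorem \ref{mainB} is optimal.

\section{Conclusions and Questions}
First we record that the existence of examples depends neither on the group
nor on the size of the overlap.

\begin{conclusion}
\label{equiv}
Let $\bbG$ be a perfect Polish group and let $\lambda$ be uncountable.
\begin{enumerate}
\item If $\iota<\kappa\leq\con$, then the following are equivalent.
  \begin{enumerate}
  \item[(a)] Some analytic graph on $\can$ is a $\lambda$--example.
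  \item[(b)] Some Borel graph on $\can$ is a $\lambda$--example.
  \item[(c)] For some Borel $B\subseteq\bbG$, $\stnd_\kappa(B)$ is a
    $\lambda$--example.
  \end{enumerate}
\item If $0\leq\kappa\leq\aleph_0$, then the following are equivalent.
  \begin{enumerate}
  \item[(a)] Some coanalytic graph on $\can$ is a $\lambda$--example.
  \item[(b)] For some $\Pi^0_2$ set $A\subseteq\bbG$, $\std_\kappa(A)$ is a
    $\lambda$--example.
  \item[(c)] For some Borel $A\subseteq\bbG$, $\std_\kappa(A)$ is a
    $\lambda$--example.
  \end{enumerate}
\end{enumerate}
\end{conclusion}

\begin{proof}
In (1), Proposition \ref{reflect} gives (a)$\Rightarrow$(b). Theorem
\ref{mainA} gives (b)$\Rightarrow$(c), with $B_0$ for countable $\kappa$ and
$B_1$ for uncountable $\kappa$. In (2), Theorem \ref{mainB} gives
(a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. In both parts,
(c)$\Rightarrow$(a) follows from Observation \ref{complexity}.
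\end{proof}

Problems 7.4 and 7.5 of \cite{RoSh:1187} ask whether, consistently, statement
(1)(c) can distinguish two perfect Abelian Polish groups, or two finite
values $\kappa>2$. Since $\iota\leq 2$, both answers are negative.

For an uncountable $\lambda$ consider the statement
\begin{enumerate}
\item[$(\heartsuit)_\lambda$] in every perfect Polish group there are compact
  sets $B_0,B_1$ and a $\Pi^0_2$ set $A$ such that all the spectra listed in
  $(\spadesuit)_1$ and $(\spadesuit)_2$ are $\lambda$--examples.
\end{enumerate}
Let $(\heartsuit)^+_\lambda$ say in addition that none of these spectra has a
clique of size $\lambda^+$.

\begin{conclusion}
\label{exist}
\begin{enumerate}
\item $(\heartsuit)^+_{\aleph_1}$ is a theorem of ZFC.
\item If $\aleph_0<\lambda<\lambda_{\omega_1}$, then $(\heartsuit)_\lambda$
  follows from $\MA_\lambda$, and it is forced by a ccc forcing notion of
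  size $\lambda$.
\item If $\aleph_0<\lambda=\lambda^{\aleph_0}<\lambda_{\omega_1}$ and
  $\lambda\leq\mu=\mu^{\aleph_0}$, then some ccc forcing notion forces
  $\con=\mu$ together with $(\heartsuit)^+_\lambda$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Apply Theorems \ref{mainA} and \ref{mainB} to the $\sigma$--compact graphs of
Example \ref{sierp} and Theorem \ref{known}(3),(4), working in the extension
where appropriate.
\end{proof}

Clause (3) strengthens \cite[Conclusion 7.1]{RoSh:1187}, and one forcing now
serves all groups and all admissible $\kappa$. Clause (1) answers
\cite[Problem 5.3]{RoSh:1138} and \cite[Problem 7.7]{RoSh:1187} positively,
without forcing. It also gives, in every perfect Polish group, a $\Pi^0_2$
set whose largest families of pairwise disjoint translations have size
exactly $\aleph_1$. Therefore the statement of \cite[Question 4.5]{ElKe15},
that a Borel subset of $\bbR$ with uncountably many pairwise disjoint
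translations has continuum many of them, is equivalent to the Continuum
Hypothesis. Likewise, a Borel set with packing index strictly between
$\aleph_0$ and $\con$, as sought in \cite[Question 2]{BLR}, exists if and
only if CH fails.

Finally, the two problems have different thresholds.

\begin{conclusion}
\label{threshold}
Assume $\MA+\lambda_{\omega_1}<\con$, and let $\bbG$ be a perfect Polish
group.
\begin{enumerate}
\item Let $\iota<\kappa\leq\con$ and let $\lambda$ be uncountable. There is a
  Borel (equivalently, a compact) set $B\subseteq\bbG$ such that
  $\stnd_\kappa(B)$ is a $\lambda$--example if and only if
  $\lambda<\lambda_{\omega_1}$.
\item Some $\Pi^0_2$ set $A\subseteq\bbG$ has $\lambda_{\omega_1}$ many, but
  not perfectly many, pairwise disjoint translations.
\end{enumerate}
\end{conclusion}

\begin{proof}
(1)\quad Use Conclusions \ref{equiv}(1) and \ref{exist}(2), and Theorem
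\ref{known}(2).

(2)\quad Choose uncountable cardinals $\mu_\xi<\lambda_{\omega_1}$ (for
$\xi<\omega_1$) with supremum $\lambda_{\omega_1}$. By Theorem \ref{known}(3)
there is a $\sigma$--compact $\mu_\xi$--example for each $\xi$. So the graph
$\Gamma^*$ of Proposition \ref{glue} is a $\lambda_{\omega_1}$--example, and
Theorem \ref{mainB} applies.
\end{proof}

The questions that remain do not involve groups. One is Shelah's problem
whether $\lambda_{\omega_1}=\aleph_{\omega_1}$ is provable in ZFC. By
Conclusion \ref{equiv}(2), the exact threshold for disjoint translations is
the subject of the following.

\begin{problem}
Assume $\MA$ and that $\con$ is large. What is the least $\lambda$ such that
no coanalytic graph is a $\lambda$--example?
\end{problem}

A positive answer to our last question would allow compact sets in Conclusion
\ref{equiv}(1) without any additional axiom.

\begin{problem}
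Is it provable in ZFC that if some Borel graph is a $\lambda$--example, then
so is some $\sigma$--compact graph?
\end{problem}

\end{document}
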